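\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wdim}{wdim}

\title{\large\textbf{$F$-regular rings whose differential operators\\ have infinite global dimension}}
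\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ring of differential operators on a strongly $F$-regular ring of finite $F$-representation type can have infinite global dimension. Our examples are hypersurfaces in characteristic two, built from a wild quotient of a torus, and they occur in every dimension at least four.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $R$ be a finitely generated algebra over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Its ring of differential operators $D(R)$ is the union of the algebras $\End_{R^q}(R)$, where $q$ runs over the powers of $p$. Work of Chase~\cite{Cha} and S.~P.~Smith~\cite{Smi} shows that $D(R)$ has finite global dimension when $R$ is smooth. Smoothness is not necessary: Faber, Muller, and K.~E.~Smith proved the same statement for all normal toric rings~\cite{FMS}.

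They went on to ask which conditions on $R$ guarantee that $D(R)$ has finite global dimension. The natural candidate is that $R$ be \defi{strongly $F$-regular} and of \defi{finite $F$-representation type}, or FFRT (see Definition~\ref{defn:F}). Toric rings have both properties, and these are the hypotheses under which Smith and Van den Bergh proved that $D(R)$ is simple~\cite{SmVdB}. In \cite[\S1.2]{FMS} it is suggested that they might force $\End_{R^q}(R)$ to have finite global dimension, which is the route to $D(R)$ taken in the toric case.

We show that the two hypotheses do not suffice for $D(R)$.

\begin{mainthm}\label{thm:main}
Let $p=2$. The four-dimensional hypersurface
\[
R=\Bbbk[x,y,z,u,v]/(xy+z^2+uvz+v^3+u^3v)
\]
is strongly $F$-regular, has FFRT, and has a single singular point, but $D(R)$ has infinite left and right global dimension. More generally, for every $d\geq 4$ there is a strongly $F$-regular hypersurface of dimension $d$ with FFRT whose ring of differential operators has infinite weak global dimension. When $d$ is even, it can be chosen with a single singular point.
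\end{mainthm}

A union of rings of infinite global dimension may well have finite global dimension, since a Tor class can vanish at a later stage. Theorem~\ref{thm:main} thus requires classes that survive for all $q$. We first find these on rings that are only $F$-split, and this step works in every characteristic. Write $\wdim$ for weak global dimension.

\begin{thm}\label{thm:torus}
Let $G$ be a cyclic $p$-group of order at least $3$, acting on a nonzero lattice $M$ so that the action on $M\setminus\{0\}$ is free. Then $B=\Bbbk[M]^G$ is $F$-split and has FFRT, and $\wdim D(B)=\infty$.
\end{thm}

We then make the singularity $F$-regular without losing the classes. If $S$ is a polynomial ring and $f\in S$ is nonconstant, we call $S[x,y]/(xy-f)$ the \defi{suspension} of the hypersurface $S/(f)$. We call $S/(f)$ a \defi{double cover} if $S=P[z]$ for a polynomial ring $P$ and $f=z^2+az+b$ with $a,b\in P$.

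\begin{thm}\label{thm:suspension}
Let $p=2$, let $B$ be an $F$-split double cover, and let $R$ be its suspension. Then:
\begin{enumerate}
\item $R$ is strongly $F$-regular;
\item if $B$ has FFRT, then so does $R$; and
\item $\wdim D(R)\geq\wdim D(B)$.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:E7}
Let $p=2$, and let $G$ be generated by the quarter turn of $M=\ZZ^2$. Lemma~\ref{lem:equation} shows that
\[
\Bbbk[M]^G\cong\Bbbk[u,v,z]/(z^2+uvz+v^3+u^3v).
\]
This is the rational double point $E_7^3$ in Artin's list~\cite{Art}. Both theorems apply to it, and its suspension is the ring displayed in Theorem~\ref{thm:main}.
\end{example}

Theorem~\ref{thm:main} is a statement about characteristic two. We do not know whether such examples exist in odd characteristic (see Remark~\ref{rmk:odd}) or in dimension three.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

For Theorem~\ref{thm:torus}, we identify $D(B)$ with the $G$-invariant operators on the torus $\Spec\Bbbk[M]$. As a representation of $G$, the ring of all operators on the torus consists of one trivial summand and a free part. This lets us write down a $2$-periodic projective resolution over $D(B)$, and the trivial summand provides a one-dimensional module that detects each of its terms.

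For Theorem~\ref{thm:suspension}, we grade $R$ by $\deg x=1$ and $\deg y=-1$. The $D(R)$-module $R[x^{-1}]/R$ is then the direct sum of the thickenings $S/f^jS$ of $B$. The same thickenings determine the Frobenius pushforwards of $R$. Both parts (2) and (3) therefore depend on the following statement.

\begin{lemma}[Thickening Lemma]\label{lem:thick}
Let $p=2$, and let $B=S/(f)$ be an $F$-split double cover. If $0\leq j\leq 2^e$, then $F^e_*(S/f^jS)$ is a direct summand of a finite direct sum of copies of $F^e_*B$.
\end{lemma}

In other words, each thickening is a retract of a free $B$-module by means of differential operators. Using this, we turn $D(B)$-modules into $D(R)$-modules in a way that preserves all Tor groups.

\subsection{Related results}

Besides the toric case, the algebras $\End_{R^q}(R)$ are known to have finite global dimension for large $q$ for tame quotient singularities~\cite{TY}, for invariant rings of linearly reductive groups~\cite{SVdB}, and for cones over Grassmannians of planes in large characteristic~\cite{RSV}.

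Several of our ingredients have precedents. Alhazmy and Katzman~\cite{AK} described the Frobenius pushforwards of a suspension by matrix factorizations, and Lemma~\ref{lem:FFRT} is one direction of their criterion for FFRT. Lemma~\ref{lem:Bfrob} is the analogue for tori of a result of Hashimoto and Singh on monomial actions~\cite{HS}. Lemma~\ref{lem:galois} is a standard argument from the Galois theory of simple rings~\cite{Mon}; the global dimension of fixed rings is studied in~\cite{Lor}. The resolution in \S\ref{subsec:periodic} is modeled on resolutions by permutation modules, as used for cohomological Mackey functors~\cite{Bou}. Finally, the relation between syzygies and the involution of a double cover goes back to Kn\"orrer~\cite{Kno}.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:torus} proves Theorem~\ref{thm:torus}, and Section~\ref{sec:thick} proves the Thickening Lemma. Section~\ref{sec:suspension} treats suspensions and proves Theorem~\ref{thm:suspension}. Section~\ref{sec:main} computes Example~\ref{ex:E7} and deduces Theorem~\ref{thm:main}.

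\section{Preliminaries}\label{sec:prelim}

Here we fix notation and state the two results from the literature that enter the proofs.

\begin{convention}
Throughout, $q=p^e$. For a finitely generated commutative $\Bbbk$-algebra $A$, we write $A^q$ for its subring of $q$-th powers. For an $A$-module $N$, we write $F^e_*N$ for $N$ with $a\in A$ acting as $a^q$. We write $\add N$ for the class of direct summands of finite direct sums of copies of $N$. A \defi{syzygy} of $N$ is the kernel of a surjection onto $N$ from a finitely generated projective module.

For a ring $\Lambda$, the number $\wdim\Lambda$ is the supremum of those $i$ for which $\Tor_i^\Lambda(-,-)\neq0$. It is a lower bound for the left and right global dimensions of $\Lambda$.
\end{convention}

For finitely generated $A$-modules $N$ and $N'$, set
\[
D_A(N,N')=\bigcup_q\Hom_{A^q}(N,N').
\]
These maps are closed under composition. By \cite[Theorem 1.4.9]{Yek}, $D_A(A,A)$ is Grothendieck's ring $D(A)$ of $\Bbbk$-linear differential operators. If $B$ is a quotient ring of $A$, then $D_A(B,B)=D(B)$. An $A^q$-linear operator $\delta$ on $A$ extends to any localization by the rule $\delta(a/c^q)=\delta(a)/c^q$.

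\begin{defn}\label{defn:F}
The algebra $A$ is \defi{$F$-split} if the Frobenius map $A\to F_*A$ splits. It has \defi{FFRT} if there is a finitely generated module $N$ with $F^e_*A\in\add N$ for all $e$. A domain $A$ is \defi{strongly $F$-regular} if for every $c\neq0$ there are $q>1$ and an $A^q$-linear map $A\to A^q$ sending $c$ to $1$.
\end{defn}

After completing at a point, our FFRT condition says that only finitely many indecomposable modules occur in the Frobenius pushforwards, as in~\cite{SmVdB}. Strongly $F$-regular rings are $F$-split. By \cite[Theorem 3.3]{HH}, it is enough to check strong $F$-regularity for one nonzero $c$ such that $A[c^{-1}]$ is regular.

We will also use the following form of Schanuel's lemma.

\begin{lemma}\label{lem:schanuel}
Let $\Omega$ be a syzygy of a finitely generated $A$-module $N$. If $N'\in\add N$, then every syzygy of $N'$ lies in $\add(A\oplus\Omega)$.
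\end{lemma}

\begin{proof}
Write $N'\oplus N''\cong N^{\oplus r}$. The direct sum of a syzygy of $N'$ and a syzygy of $N''$ is a syzygy of $N^{\oplus r}$. It therefore becomes isomorphic to $\Omega^{\oplus r}$ after adding finitely generated projective modules to both.
\end{proof}

\section{Wild quotients of tori}\label{sec:torus}

This section proves Theorem~\ref{thm:torus}. Let $G=\langle\sigma\rangle$ and $M$ be as in that theorem, and let $n=|G|$. Write $T=\Bbbk[M]$, with monomial basis $\chi^m$, and $B=T^G$. For $g\neq1$, the endomorphism $g-1$ of $M$ has nonzero determinant. Since $G$ acts faithfully and $n\geq3$, the rank of $M$ is at least $2$.

\subsection{Frobenius and differential operators on the quotient}

\begin{lemma}\label{lem:Bfrob}
The ring $B$ is $F$-split and has FFRT.
\end{lemma}

\begin{proof}
For a coset $\theta\in M_\QQ/M$, let $T_\theta$ be the span of the monomials $\chi^m$ with $m\in\theta$, and let $G_\theta$ be the stabilizer of $\theta$. Then
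\[
F^e_*B\cong\Bbbk[q^{-1}M]^G\cong\bigoplus_\theta (T_\theta)^{G_\theta},
\]
where $\theta$ runs over representatives for the $G$-orbits in $q^{-1}M/M$. The summand for $\theta=0$ is $B$, which gives the splitting. If $G_\theta$ is trivial, the summand is isomorphic to $T$. Only finitely many $\theta\in M_\QQ/M$ have nontrivial stabilizer, because $\det(g-1)\neq0$ for $g\neq1$.
\end{proof}

The group $G$ acts on $\Gamma=D(T)$ by conjugation. Set $\Lambda=\Gamma^G$.

\begin{lemma}\label{lem:restrict}
Restriction of operators is an isomorphism $\Lambda\to D(B)$.
\end{lemma}

\begin{proof}
Let $K\subset L$ be the fraction fields of $B\subset T$. This extension is separable, so $L=K\otimes_{K^q}L^q$. Hence every $\delta\in\End_{B^q}(B)$ has a unique $L^q$-linear extension $\tilde\delta$ to $L$, and by uniqueness $\tilde\delta$ commutes with $G$. This gives injectivity. For surjectivity we must check that $\tilde\delta(T)\subseteq T$.

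Each $g\neq1$ has finitely many fixed points on $\Spec T$, so $B\to T$ is \'etale over every height one prime $\mathfrak p$ of $B$. For such a prime, $T_{\mathfrak p}=B_{\mathfrak p}\otimes_{B^q}T^q$, and so $\tilde\delta$ preserves $T_{\mathfrak p}$. As $T$ is normal, it is the intersection of the rings $T_{\mathfrak p}$.
\end{proof}

\subsection{Operators on the torus as a representation}

For $c\in M/qM$, let $\epsilon_c$ be the projection of $T$ onto the span of the monomials with exponent in $c$. The algebra $\End_{T^q}(T)$ is $M$-graded, and its degree zero part has the $\epsilon_c$ as a basis. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma=\bigoplus_{m\in M}\chi^m C,
\end{equation}
where $C$ is the algebra of functions $M\to\Bbbk$ that are $qM$-periodic for some $q$. A function $\varphi\in C$ acts by $\chi^m\mapsto\varphi(m)\chi^m$.

Set $\nu=\sigma-1$, so that $\Bbbk G=\Bbbk[\nu]/(\nu^n)$, and set $\tr=\sum_{g\in G}g=\nu^{n-1}$. Both act on $\Gamma$ by $\Lambda$-bimodule maps.

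\begin{lemma}\label{lem:free}
There is a decomposition of $\Bbbk G$-modules $\Gamma=\Bbbk\cdot1\oplus\Gamma'$ such that every element of $\Gamma'$ lies in a free submodule of $\Gamma'$. In particular,
\begin{equation}\label{eq:kernels}
\ker(\nu^j\colon\Gamma\to\Gamma)=\Bbbk\cdot 1\oplus\nu^{n-j}\Gamma\qquad\text{for }1\leq j\leq n-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $C_0\subset C$ consist of the functions vanishing at $0$, and take $\Gamma'=C_0\oplus\bigoplus_{m\neq0}\chi^mC$. The group $G$ permutes the summands with $m\neq0$ freely, so their sum is a free $\Bbbk G$-module.

Now let $\varphi\in C_0$ be $q_0M$-periodic, so that it vanishes on $q_0M$. Let $q_1$ be the largest power of $p$ that divides $\det(g-1)$ for some $g\neq1$, and put $q=q_0q_1$. If $g\neq1$ and $(g-1)m\in qM$, then $\det(g-1)\,m\in qM$, and hence $m\in q_0M$. Thus $\varphi$ lies in the span of those $\epsilon_c$ for which $c\in M/qM$ has trivial stabilizer. This span is a free submodule of $C_0$.

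Equation~\eqref{eq:kernels} follows, since $\nu(1)=0$ and $\ker\nu^j=\operatorname{im}\nu^{n-j}$ on a free module.
\end{proof}

\begin{lemma}\label{lem:galois}
The right $\Lambda$-module $\Gamma$ is finitely generated and projective, and $\Gamma=\Gamma\cdot\tr(\Gamma)$.
\end{lemma}

\begin{proof}
By the previous proof, for large $q$ there is a class $c\in M/qM$ with trivial stabilizer. Let $m$ run over representatives for $M/qM$, and set $a_m=\chi^m\epsilon_c$ and $b_m=\epsilon_c\chi^{-m}$. Then $a_mb_m=\epsilon_{c+m}$, while $a_m\,g(b_m)=\chi^m\epsilon_c\epsilon_{gc}\chi^{-gm}=0$ for $g\neq1$. Since $\sum_m\epsilon_{c+m}=1$, we obtain
\[
\gamma=\sum_m a_m\tr(b_m\gamma)\qquad\text{for all }\gamma\in\Gamma.
\]
Each map $\gamma\mapsto\tr(b_m\gamma)$ is right $\Lambda$-linear with values in $\Lambda$. The formula therefore exhibits a finite dual basis, and it proves both claims.
\end{proof}

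\subsection{A periodic resolution}\label{subsec:periodic}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
By Lemmas~\ref{lem:Bfrob} and~\ref{lem:restrict}, it remains to show that $\wdim\Lambda=\infty$. Taking $j=1$ in \eqref{eq:kernels} gives $\Lambda=\Bbbk\oplus\tr(\Gamma)$. As $\tr(\Gamma)$ is a two-sided ideal of $\Lambda$, the quotient $V=\Lambda/\tr(\Gamma)$ is a one-dimensional left $\Lambda$-module. By Lemma~\ref{lem:galois},
\begin{equation}\label{eq:killed}
\Gamma\otimes_\Lambda V=0.
\end{equation}

Let $\Gamma_j=\ker\nu^j$, regarded as a right $\Lambda$-module. For $2\leq j\leq n-1$, consider the map
\[
\Gamma\oplus\Lambda\longrightarrow\Gamma_j,\qquad(\gamma,\lambda)\longmapsto\nu^{n-j}\gamma+\lambda.
\]
It is surjective by \eqref{eq:kernels}. Its kernel consists of the pairs $(\gamma,-\nu^{n-j}\gamma)$ with $\nu^{n-j}\gamma\in\Lambda$, that is, with $\gamma\in\Gamma_{n+1-j}$. Since $n\geq3$, we may take $j=2$ and $j=n-1$, which gives exact sequences
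\[
0\to\Gamma_{n-1}\to\Gamma\oplus\Lambda\to\Gamma_2\to0
\qquad\text{and}\qquad
0\to\Gamma_2\to\Gamma\oplus\Lambda\to\Gamma_{n-1}\to0.
\]
Splicing these yields a resolution of $\Gamma_2$ in which every term is $\Gamma\oplus\Lambda$. It is a projective resolution by Lemma~\ref{lem:galois}.

Each differential sends $(0,\lambda)$ to $(\lambda,-\nu^{n-j}\lambda)=(\lambda,0)$, because $n-j\geq1$. So its component $\Lambda\to\Lambda$ is zero. By \eqref{eq:killed}, tensoring the resolution with $V$ leaves a copy of $V$ in each degree, with zero differentials. Thus $\Tor_i^\Lambda(\Gamma_2,V)\cong\Bbbk$ for all $i\geq0$.
\end{proof}

\section{The Thickening Lemma}\label{sec:thick}

In this section $p=2$, and $B=S/(f)$ is an $F$-split double cover, with $S=P[z]$ and $f=z^2+az+b$. Let $\tau$ be the $P$-algebra automorphism of $B$ with $\tau(z)=z+a$. We first use $\tau$ to control syzygies, and then prove Lemma~\ref{lem:thick} by induction.

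\begin{lemma}\label{lem:syzygy}
Every syzygy of a module in $\add F^e_*B$ again lies in $\add F^e_*B$.
\end{lemma}

\begin{proof}
The module $N=F^e_*B$ is free over $P$, since $B$ and $F^e_*P$ are. So $B\otimes_PN$ is a free $B$-module for the action on the first factor. The kernel $\Omega$ of the multiplication map $B\otimes_PN\to N$ is the image of the injective $P$-linear map $\iota(w)=z\otimes w+1\otimes zw$. Using $z^2=az+b$, we find
\[
z\cdot\iota(w)=z\otimes(z+a)w+1\otimes bw=\iota\bigl((z+a)w\bigr).
\]
Hence $\Omega$ is $N$ with its module structure twisted by $\tau$. The automorphism $\tau$ commutes with Frobenius, so $F^e_*\tau$ identifies this twist with $N$. Since $B$ is $F$-split, we also have $B\in\add N$. Now apply Lemma~\ref{lem:schanuel}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
For $0\leq j\leq q$, put $C_{e,j}=F^e_*(S/f^jS)$. This is a $B$-module, because $f$ acts on it as $f^q$. We show that $C_{e,j}\in\add F^e_*B$ by induction on $e$. For $e=0$ the modules in question are $0$ and $B$.

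Let $e\geq1$. If $j\leq q/2$, then $C_{e,j}=F_*C_{e-1,j}$, and the inductive hypothesis applies. If $j>q/2$, apply $F^e_*$ to the exact sequence
\[
0\longrightarrow S/f^jS\xrightarrow{\ f^{q-j}\ }S/f^qS\longrightarrow S/f^{q-j}S\longrightarrow0.
\]
The middle term becomes $B\otimes_SF^e_*S$, which is free over $B$. Thus $C_{e,j}$ is a syzygy of $C_{e,q-j}$. The latter lies in $\add F^e_*B$ by the first case, and Lemma~\ref{lem:syzygy} finishes the proof.
\end{proof}

\begin{remark}\label{rmk:odd}
For a general prime $p$, the two cases of this induction reach only $j\leq q/p$ and $j\geq q-q/p$. This is the point at which our method requires $p=2$.
\end{remark}

\section{Suspensions}\label{sec:suspension}

Our goal in this section is Theorem~\ref{thm:suspension}. Until its proof, $p$ is arbitrary and $f$ is any nonconstant element of a polynomial ring $S$. Put $B=S/(f)$ and $R=S[x,y]/(xy-f)$. We regard $R$ as a graded subring of $R[x^{-1}]=S[x^{\pm1}]$, with $y=fx^{-1}$, so that
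\begin{equation}\label{eq:pieces}
R_i=Sx^i\quad\text{for }i\geq0,\qquad R_i=f^{-i}Sx^i\quad\text{for }i\leq0.
\end{equation}

\subsection{Frobenius on a suspension}

\begin{lemma}\label{lem:Freg}
The ring $R$ is strongly $F$-regular.
\end{lemma}

\begin{proof}
Take $q>\deg f$. The monomials with all exponents less than $q$ form a basis of $S$ over $S^q$, and $f$ is a nonzero $\Bbbk$-linear combination of them. So there is an $S^q$-linear map $\psi\colon S\to S^q$ with $\psi(f)=1$. Define $\phi$ on $S[x^{\pm1}]$ by $\phi(sx^{tq-1})=\psi(s)x^{tq}$ for $t\in\ZZ$, and by zero in all other degrees. This map is $R^q$-linear, and $\phi(y)=1$.

We have $\phi(R)\subseteq R^q$. This is clear in degree $tq-1$ for $t\geq0$, and for $t<0$ we compute $\phi(f^{1-tq}sx^{tq-1})=\psi(fs)y^{-tq}$. Since $R[y^{-1}]=S[y^{\pm1}]$ is regular, the criterion recalled after Definition~\ref{defn:F} applies.
\end{proof}

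\begin{lemma}[cf.~\cite{AK}]\label{lem:FFRT}
Suppose that there is a finitely generated $B$-module $N$ such that $F^e_*(S/f^jS)\in\add N$ for all $e$ and all $0\leq j<q$. Then $R$ has FFRT.
\end{lemma}

\begin{proof}
As an $R^q$-module, $R$ is the direct sum of the modules $R_{[j]}=\bigoplus_{t\in\ZZ}R_{tq-j}$ for $0\leq j<q$. By \eqref{eq:pieces}, $R_{[0]}=S\otimes_{S^q}R^q$, which is free. Moreover $R_{[j]}\subseteq x^{-j}R_{[0]}$, and
\[
x^{-j}R_{[0]}/R_{[j]}=\bigoplus_{t\geq0}(S/f^jS)\,x^{-j}y^{tq}.
\]
This quotient is annihilated by $x^q$. In terms of $R/xR=B[y]$, we conclude that the summand of $F^e_*R$ given by $R_{[j]}$ is a syzygy of the $R$-module $F^e_*(S/f^jS)\otimes_BB[y]$. Fix a syzygy $\Omega$ of the $R$-module $N\otimes_BB[y]$. Lemma~\ref{lem:schanuel} gives $F^e_*R\in\add(R\oplus\Omega)$ for all $e$.
\end{proof}

\subsection{Two bimodules}

Write $D=D(R)$. Since $R$ is a finitely generated graded $R^q$-module, every element of $D$ is a finite sum of homogeneous operators. The ring $D$ acts on $S[x^{\pm1}]$, and therefore on
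\[
H=S[x^{\pm1}]/R=\bigoplus_{i<0}H_i,\qquad H_i=(S/f^{-i}S)\,x^i.
\]
We identify $H_{-1}$ with $B$. An $R^q$-linear homogeneous operator acts between the graded pieces of $H$ by $S^q$-linear maps, so the following definition makes sense.

\begin{defn}\label{defn:bimodules}
Set
\[
X=\bigoplus_{i<0}D_S(H_i,B)\qquad\text{and}\qquad Y=\bigoplus_{i<0}D_S(B,H_i).
\]
Composition makes $X$ a $(D(B),D)$-bimodule and $Y$ a $(D,D(B))$-bimodule. We write $Y_i=D_S(B,H_i)$, with $Y_i=0$ for $i\geq0$.
\end{defn}

We will resolve $X$ by flat right $D$-modules. Let $\pi_j$ be the projection of $S[x^{\pm1}]$ onto $Sx^j$, and let
\[
Q_j=\{\pi_j\circ\delta\mid\delta\in D\}.
\]
This is a right $D$-module whose elements are maps $S[x^{\pm1}]\to Sx^j$.

\begin{lemma}\label{lem:flat}
The module $Q_j$ is flat, and $Q_j\otimes_DY\cong Y_j$.
\end{lemma}

\begin{proof}
Let $\epsilon_{j,q}\in D$ be the projection onto the degrees congruent to $j$ modulo $q$. An $R^q$-linear operator $\delta$ commutes with $x^{\pm q}$, so $\pi_j\delta=0$ if and only if $\epsilon_{j,q}\delta=0$. Hence
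\[
Q_j=D\Big/\bigcup_q(1-\epsilon_{j,q})D,
\]
where the union is increasing. So $Q_j$ is a direct limit of the projective modules $\epsilon_{j,q}D$, and it is flat. Its tensor product with $Y$ is the quotient of $Y$ by $\bigcup_q(1-\epsilon_{j,q})Y=\bigoplus_{i\neq j}Y_i$.
\end{proof}

For $\partial\in D(S)$, let $[\partial]_{i,j}$ denote the map on $S[x^{\pm1}]$ that sends $sx^i$ to $\partial(s)x^j$ and vanishes in all other degrees. Every element of $Q_j$ is uniquely a finite sum, over distinct $i$, of maps $[\partial_i]_{i,j}$ that lie in $Q_j$. The next lemma determines which maps occur.

\begin{lemma}\label{lem:conditions}
The map $[\partial]_{i,j}$ lies in $Q_j$ if and only if there is some $q>\max(|i|,|j|)$ such that $\partial$ is $S^q$-linear and
\begin{equation}\label{eq:conditions}
\partial\bigl(f^{\max(0,-i)}S\bigr)\subseteq f^{\max(0,-j)}S,
\qquad
\partial\bigl(f^{q-i}S\bigr)\subseteq f^{q-j}S.
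\end{equation}
\end{lemma}

\begin{proof}
Suppose that $[\partial]_{i,j}=\pi_j\delta$. We may assume that $\delta$ is homogeneous of degree $j-i$, and that it is $R^q$-linear with $q>\max(|i|,|j|)$. Then $\partial$ is $S^q$-linear, and
\begin{equation}\label{eq:extend}
\delta(sx^{i+tq})=\partial(s)x^{j+tq}\qquad\text{for all }t\in\ZZ.
\end{equation}
By \eqref{eq:pieces}, the conditions \eqref{eq:conditions} say that $\delta(R_i)\subseteq R_j$ and $\delta(R_{i-q})\subseteq R_{j-q}$.

Conversely, given $\partial$ and $q$, define an $R^q$-linear operator $\delta$ on $S[x^{\pm1}]$ by \eqref{eq:extend}, and by zero in the remaining degrees. We need $\delta(R_{i+tq})\subseteq R_{j+tq}$ for all $t$. For $t\geq1$ this is automatic. For $t=0$ and $t=-1$ it is \eqref{eq:conditions}. For $t<-1$ it follows from the case $t=-1$, because $\partial$ commutes with $f^q$. Thus $\delta\in D$ and $\pi_j\delta=[\partial]_{i,j}$.
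\end{proof}

\begin{prop}\label{prop:resolution}
There is an exact sequence of right $D$-modules
\[
0\longrightarrow Q_0\xrightarrow{\ y\ }Q_{-1}\xrightarrow{\ \rho\ }X\longrightarrow0,
\]
where $\rho$ takes an element of $Q_{-1}$ to the induced map $H\to H_{-1}=B$. Consequently, $\Tor_i^D(X,Y)=0$ for $i>0$, and composition is an isomorphism of bimodules $X\otimes_DY\to D(B)$.
\end{prop}

\begin{proof}
The first map is $\pi_0\delta\mapsto y\pi_0\delta=\pi_{-1}y\delta$. It is injective, and it sends $[\partial]_{i,0}$ to $[f\partial]_{i,-1}$. In particular, $\rho$ vanishes on its image. We check the remaining assertions for each source degree $i$ separately.

Let $[\partial]_{i,-1}\in\ker\rho$, and choose $q$ as in Lemma~\ref{lem:conditions}. Then $\partial(S)\subseteq fS$. Indeed, for $i<0$ this is what it means to lie in $\ker\rho$, and for $i\geq0$ it is the first condition in \eqref{eq:conditions}. So $\partial=f\partial'$ for an $S^q$-linear map $\partial'$. The second condition reads $\partial(f^{q-i}S)\subseteq f^{q+1}S$, and hence $\partial'(f^{q-i}S)\subseteq f^qS$. The first condition is vacuous for $j=0$, so $[\partial']_{i,0}\in Q_0$. This proves exactness in the middle.

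Next, let $i<0$, and take an element of $D_S(H_i,B)$. It is an $S^q$-linear map $S/f^{-i}S\to S/fS$ for some $q>|i|$. As $S$ is free over $S^q$, it lifts to some $\partial\in\End_{S^q}(S)$, and this lift satisfies $\partial(f^{-i}S)\subseteq fS$. That is the first condition in \eqref{eq:conditions} for $j=-1$, and multiplying by $f^q$ gives the second. So $[\partial]_{i,-1}\in Q_{-1}$, and $\rho$ is surjective.

By Lemma~\ref{lem:flat}, the groups $\Tor^D_i(X,Y)$ are computed by the complex $Y_0\to Y_{-1}$, in which $Y_0=0$ and $Y_{-1}=D(B)$. The resulting isomorphism $D(B)\to X\otimes_DY$ is $\lambda\mapsto\rho(\pi_{-1})\otimes\lambda$, and its inverse is composition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:suspension}}

\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
Part (1) is Lemma~\ref{lem:Freg}. Part (2) follows from the Thickening Lemma and Lemma~\ref{lem:FFRT}.

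For (3), write $\Lambda=D(B)$. Let $i<0$ and $q\geq|i|$. The Thickening Lemma provides $S^q$-linear maps $H_i\to B^{\oplus r}\to H_i$ whose composite is the identity. Thus $D_S(H_i,B)$ is a direct summand of the left module $\Lambda^{\oplus r}$, and $D_S(B,H_i)$ is a direct summand of the right module $\Lambda^{\oplus r}$. So $X$ and $Y$ are projective over $\Lambda$.

Let $U$ be a right $\Lambda$-module and $V$ a left $\Lambda$-module, with free resolutions $E_\bullet$ and $E'_\bullet$. Then $E_\bullet\otimes_\Lambda X$ resolves $U\otimes_\Lambda X$ by direct sums of copies of $X$, and $Y\otimes_\Lambda E'_\bullet$ resolves $Y\otimes_\Lambda V$ by direct sums of copies of $Y$. By Proposition~\ref{prop:resolution}, there is no higher Tor over $D$ between their terms. Their tensor product therefore computes $\Tor^D$, and the same proposition identifies this product with $E_\bullet\otimes_\Lambda E'_\bullet$. Hence
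\[
\Tor_i^D\bigl(U\otimes_\Lambda X,\;Y\otimes_\Lambda V\bigr)\cong\Tor_i^\Lambda(U,V)\qquad\text{for all }i,
\]
which gives $\wdim D\geq\wdim\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to verify Example~\ref{ex:E7}. Let $p=2$, and let $G$ be the group of order $4$ generated by $(m_1,m_2)\mapsto(-m_2,m_1)$. It acts freely on $\ZZ^2\setminus\{0\}$. Write $T=\Bbbk[\ZZ^2]=\Bbbk[\xi^{\pm1},\eta^{\pm1}]$, and set
\[
f=z^2+uvz+v^3+u^3v.
\]

\begin{lemma}\label{lem:equation}
The surface $f=0$ is singular only at the origin, and $T^G\cong\Bbbk[u,v,z]/(f)$.
\end{lemma}

\begin{proof}
At a singular point, both $\partial f/\partial z=uv$ and $\partial f/\partial v=uz+v^2+u^3$ vanish. If $u=0$, the second equation gives $v=0$; so $v=0$ in every case. Then $f=0$ gives $z=0$, and the second equation gives $u=0$. In particular, the surface is normal.

In $T$, put $\alpha=\xi+\xi^{-1}$ and $\beta=\eta+\eta^{-1}$, and let $u=\alpha+\beta$ and $v=\alpha\beta$. Adjoining $\alpha$, $\xi$, and $\eta$ in turn shows that $T$ is finite over $\Bbbk[u,v]$ of degree at most $8$. The degree is exactly $8$, since the symmetry group of the square acts faithfully on $T$ and fixes $u$ and $v$. So $T^G$ has degree $2$ over $\Bbbk[u,v]$.

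Write $\langle m_1,m_2\rangle$ for the sum of the $G$-orbit of $\xi^{m_1}\eta^{m_2}$, and let $\zeta=\langle2,1\rangle$ and $\zeta'=\langle1,2\rangle$. Then $\zeta+\zeta'=\alpha^2\beta+\alpha\beta^2=uv$. Since $\langle3,3\rangle=(\alpha^3+\alpha)(\beta^3+\beta)$, we also have
\begin{align*}
\zeta\zeta'&=\langle3,3\rangle+\langle0,2\rangle+\langle1,-1\rangle+\langle4,0\rangle\\
&=v(v^2+u^2+1)+u^2+v+u^4=v^3+u^2v+u^2+u^4.
\end{align*}
The elements $z=\zeta+u+u^2$ and $z'=\zeta'+u+u^2$ therefore have sum $uv$ and product $v^3+u^3v$. Thus they are the roots of $f$.

These roots are distinct, and they are exchanged by swapping $\xi$ and $\eta$. So $z\notin\Bbbk(u,v)$, and the subring $\Bbbk[u,v,z]$ of $T^G$ is the coordinate ring of the surface $f=0$. It has the same fraction field as $T^G$, which is integral over it. By normality, the two rings are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
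By Lemma~\ref{lem:equation} and Theorem~\ref{thm:torus}, $B=\Bbbk[u,v,z]/(f)$ is an $F$-split double cover with FFRT and $\wdim D(B)=\infty$. By Theorem~\ref{thm:suspension}, its suspension $R$ is strongly $F$-regular, has FFRT, and satisfies $\wdim D(R)=\infty$. The singular points of a suspension are the points with $x=y=0$ that lie over singular points of the original hypersurface. So $R$ is singular only at the origin.

The suspension of a double cover is again a double cover, and it is $F$-split by Lemma~\ref{lem:Freg}. We may therefore iterate the construction, which gives an example with one singular point in every even dimension $d\geq4$.

For odd $d\geq5$, start from $B[t]$ in place of $B$. This is also an $F$-split double cover with FFRT. Moreover $D(B[t])=D(B)\otimes_\Bbbk A$, where $A=D(\Bbbk[t])$. For $D(B)$-modules $U$ and $V$,
\[
\Tor_i^{D(B)\otimes A}(U\otimes_\Bbbk A,\,V\otimes_\Bbbk A)\cong\Tor_i^{D(B)}(U,V)\otimes_\Bbbk A.
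\]
Hence $\wdim D(B[t])=\infty$, and Theorem~\ref{thm:suspension} applies as before.
\end{proof}

\end{document}
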